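\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\LL}{L^\flat}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\Fuk}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
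\newcommand{\rH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\hatR}{\widehat{R}}
\newcommand{\hatB}{\widehat{\mathcal{B}}}
\newcommand{\hatTheta}{\widehat{\Theta}_{\LL}}
\newcommand{\hatCO}{\widehat{\CO}{}^0_{\bL}}
\newcommand{\rd}[1]{\lVert #1\rVert}

\title[A short proof of Smith's comparison theorem]{A short proof of Smith's comparison theorem\\ for closed-open maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Smith compared the closed-open map of a monotone Fukaya category with the length-zero closed-open map of one Lagrangian $L$ over $\kk[\rH_1(L;\ZZ)]$. He showed that the comparison map is a quasi-isomorphism after completion, so that injectivity of the completed second map forces injectivity of the first. We give a shorter proof of the full statement. The comparison map and its commutative square are read off from relations that already hold in the Fukaya category, with no further moduli spaces. The quasi-isomorphism is proved by writing down a contraction of the mapping cone, with no spectral sequences or commutative algebra. This gives a chain homotopy equivalence, and the coefficient ring need not be Noetherian.
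\end{abstract}

\maketitle

\section{Introduction}

\subsection{The closed-open map}

Fix a field $\kk$, an element $\lambda\in\kk$ and a compact monotone symplectic manifold $X$. Write $\Fuk=\Fuk(X)_\lambda$ for the monotone Fukaya category of objects with disc potential $\lambda$ \cite{RS,Sheridan}. By the criterion of Abouzaid \cite{Abouzaid} and Sheridan \cite[Corollary~2.19]{Sheridan}, an object $\LL$ split-generates $\Fuk$ as soon as the restricted closed-open map
\[
\CO_{\LL}\colon\ \QH^*(X)\xrightarrow{\ \CO_\lambda\ }\HH^*(\Fuk)\longrightarrow\HH^*(\CF^*(\LL,\LL))
\]
has zero kernel. This map involves discs with any number of boundary inputs. Smith \cite{Smith} discovered that injectivity can be established using only discs with no boundary inputs, provided one records their boundary classes. His main result has three parts, \cite[Theorems~A--C]{Smith}, and he applies it to real toric Lagrangians and toric fibres. Our aim is a simpler proof of these three parts.

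\subsection{Ingredients}

Let $\LL=(L,\calL)$ be an object of $\Fuk$, where $\calL$ is a rank-$1$ local system on the compact connected Lagrangian $L$. Put $S=\kk[\rH_1(L;\ZZ)]$ and let $W_L\in S$ be the superpotential. The monodromy of $\calL$ is a homomorphism $\rho\colon S\to\kk$ with $\rho(W_L)=\lambda$. Call its kernel $\m$.

Let $R$ be any commutative $S$-algebra, for instance $S$ itself. We write $\bL$ for $L$ with the rank-$1$ local system over $R$ whose monodromy is $\rH_1(L;\ZZ)\to S^\times\to R^\times$. It has a Floer algebra $\CF^*_R(\bL,\bL)$ and a length-zero closed-open map $\CO^0_\bL\colon\QH^*(X)\to\HF^*_R(\bL,\bL)$. The localised mirror functor of Cho--Hong--Lau \cite{CHL},
\[
\LM\colon\ \Fuk\to\mf=\mf(R,W_L-\lambda),\qquad K\mapsto\CF^*_R(\bL,K),
\]
takes values in matrix factorisations. It gives rise to a Hochschild algebra $\CC^*(\Fuk,\mf)$ and a chain map $\LM_*\colon\CC^*(\Fuk)\to\CC^*(\Fuk,\mf)$. Formulae are given in Section~\ref{secSetup}.

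\subsection{Main results}

We keep the lettering of \cite{Smith}, where the first two theorems are stated for $R=S$.

\begin{mainthm}[Propositions~\ref{propHom} and~\ref{propUnit}]\label{thmA}
Counting discs defines a cohomologically unital, $R$-linear $A_\infty$-homomorphism
\[
\Theta\colon\ \CF^*_R(\bL,\bL)^\op\to\CC^*(\Fuk,\mf).
\]
It extends the module action: on each $\LM(K)$, the length-zero part of $\Theta^1(c)$ is the map $x\mapsto(-1)^{|c||x|+|c|}\mu^2(x,c)$.
\end{mainthm}

\begin{mainthm}[Proposition~\ref{propSquare}]\label{thmB}
There is a commutative square
\[
\begin{tikzcd}[column sep=large]
\QH^*(X)\arrow{r}{\CO_\lambda}\arrow{d}[swap]{\CO^0_\bL}&\HH^*(\Fuk)\arrow{d}{\rH(\LM_*)}\\
\HF^*_R(\bL,\bL)^\op\arrow{r}{\rH(\Theta)}&\HH^*(\Fuk,\mf).
\end{tikzcd}
\]
\end{mainthm}

Now suppose that $\rho$ factors through a homomorphism $R\to\kk$ with kernel $\frn$, and set $\hatR=\varprojlim R/\frn^j$. The case in \cite{Smith} is $R=S/I$ for an arbitrary ideal $I\subset\m$. Hats denote the constructions above with coefficients in $\hatR$, and $\hatB$ is the endomorphism algebra of the matrix factorisation $\CF^*_{\hatR}(\bL,\LL)$. Restriction to the object $\LL$ turns $\widehat\Theta$ into
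\[
\hatTheta\colon\ \CF^*_{\hatR}(\bL,\bL)^\op\to\CC^*(\CF^*(\LL,\LL),\hatB).
\]

\begin{mainthm}[Proposition~\ref{propContract}]\label{thmC}
The homomorphism $\hatTheta$ is a quasi-isomorphism. Indeed, its linear term is an $\hatR$-linear chain homotopy equivalence. Consequently $\ker\CO_{\LL}\subset\ker\hatCO$, so $\CO_{\LL}$ is injective on every subspace of $\QH^*(X)$ on which $\hatCO$ is.
\end{mainthm}

\subsection{Relation to earlier work}

Our $\Theta$ has the same formula as Smith's, signs included. The proof differs from his in three places.

\begin{enumerate}
\item In \cite[Section~3]{Smith}, the map $\Theta$ and the homotopy for Theorem~\ref{thmB} each have their own moduli spaces, inductive choice of perturbations and analysis of degenerations. The resulting identities are noted there to be analogous to the $A_\infty$-relations and the cocycle equation for $\CO_\lambda$. We make them instances of those equations. Since $L$ already supports an object of $\Fuk$, all the discs are available, and only their weights have to change.

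\item Smith deduces unitality of $\Theta$ from unitality of $\CO_\lambda$, which rests on a comparison with the two-pointed closed-open map. We use only that an invertible idempotent equals~$1$.

\item The main saving is in Theorem~\ref{thmC}. The proof in \cite[Section~4 and Appendix~B]{Smith} uses properties of Noetherian completions to compute the associated graded complexes. One spectral sequence then reduces the claim to a Yoneda lemma over $\kk$, and a second proves that lemma. We replace all of this by one operator $h$ on the mapping cone, whose commutator with the differential is inverted by a geometric series.
\end{enumerate}

The tools are not new. Treating a bimodule as part of a triangular category, in order to compare Hochschild complexes, is due to Keller \cite{Keller}. Lee \cite{Lee} uses the localised mirror bimodule and differentiated $A_\infty$-relations to compare the closed-open and Kodaira--Spencer maps of toric Fano manifolds, which is close in spirit to Theorem~\ref{thmB}. Inserting a unit is the classical contraction of the bar complex, and the usual proof of the Yoneda lemma \cite[Section~1]{SeidelFlux}; Smith applies it on the first page of his second spectral sequence. For the chain-level treatment of non-strict units by means of an invertible triangular operator, compare Lyubashenko--Manzyuk \cite[Appendix~A]{LyM}. The principle that contractibility lifts from the residue field of a complete local ring is basic to Positselski's work \cite{Positselski}. Our contribution is to apply these devices directly to the cone of $\hatTheta^1$, where one series removes both the error from the non-strict unit and the error from the coefficients.

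\subsection{Structure of the paper}

Section~\ref{secSetup} fixes conventions and states the Floer theory that we use. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{secAB}, and Theorem~\ref{thmC} in Section~\ref{secC}. We take definitions from \cite{Smith}, but none of its results.

\section{Setup}\label{secSetup}

\subsection{Conventions}

Signs are those of \cite[Section~2]{Smith}, which are based on \cite{SeidelBook}. Everything is $\ZZ/2$-graded. For the ungraded category in characteristic~$2$, ignore all degrees and signs.

A \emph{word} is a composable sequence $w=(a_d,\dots,a_1)$ of morphisms, read from right to left. There is one empty word at each object. Put $\rd{a}=|a|-1$ and $\rd{w}=\sum\rd{a_i}$. A \emph{cochain} $\phi$ is a multilinear function on words, whose value on $w$ is a morphism with the same source and target as $w$. Its reduced degree is defined by $\rd{\phi(w)}=\rd{\phi}+\rd{w}$. Set
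\[
(\phi\circ\psi)(w)=\sum_{w=tuv}(-1)^{\rd{\psi}\rd{v}}\phi(t,\psi(u),v),\qquad
[\phi,\psi]=\phi\circ\psi-(-1)^{\rd{\phi}\rd{\psi}}\psi\circ\phi .
\]
Subwords in such sums may be empty. The operations of an $A_\infty$-category form a cochain $\mu$ with $\rd{\mu}=1$, which vanishes on empty words and satisfies $\mu\circ\mu=0$. The Hochschild differential is $[\mu,-]$, and the Hochschild degree of $\phi$ is $\rd{\phi}+1$.

For a non-empty word $y=(c_1,\dots,c_l)$ in an $A_\infty$-algebra, let $\bar y$ be its reverse. The opposite algebra has operations
\[
\mu_\op(\bar y)=\eps(y)\mu(y),\qquad\text{where}\quad\eps(y)=(-1)^{l-1+\sum_{i<j}\rd{c_i}\rd{c_j}}.
\]
Expanding the exponent gives
\begin{equation}\label{eqEps}
\eps(u)\eps(v)=-(-1)^{\rd{u}\rd{v}}\eps(uv),\qquad
\eps(u)\,\eps(t,\mu(u),v)=(-1)^{\rd{t}+\rd{v}}\eps(tuv).
\end{equation}

\subsection{The Fukaya category over $R$}

Fix $\alpha\in\QH^*(X)$ and a pseudocycle $Z$ Poincar\'e dual to it. In the Hamiltonian chord model, the construction of $\Fuk$, its units and $\CO_\lambda(\alpha)$ uses four kinds of regular moduli space \cite[Section~2]{Sheridan}, \cite{RS}:
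\begin{itemize}
\item discs with $d\geq1$ inputs, defining $\mu$;
\item discs with $d\geq0$ inputs and an interior point on $Z$, defining a cocycle $\sigma$ for $\CO_\lambda(\alpha)$;
\item discs with no inputs, defining the units $e$;
\item strips whose data vary in a path, from the data obtained by gluing a unit disc into the right or left input of $\mu^2$ to the translation-invariant data, defining the unit homotopies $\kappa$ and $\kappa'$ respectively.
\end{itemize}
We quote the following facts from that construction. For fixed asymptotic chords, the zero-dimensional spaces are finite. The ends of the one-dimensional spaces are once-broken discs or, for the last kind, endpoints of the path. There is a single exception: a family of index-$2$ Floer strips can also end in a stationary strip with a Maslov-$2$ disc attached. (In every other case, deleting a disc bubble would leave a regular solution of negative virtual dimension.) Neither the spaces nor their orientations involve the local systems.

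An \emph{$R$-brane} $P$ is an object of $\Fuk$ whose local system has been replaced by a local system of free rank-$1$ $R$-modules. It keeps its grading, its pin structure, and all its Floer and perturbation data. Let $W_P\in R$ be its count of Maslov-$2$ discs through a point, weighted by monodromy. The module $\CF^*_R(P,Q)$ is the sum, over chords, of the $R$-linear maps between the fibres at the two ends. Define $\mu$, $\sigma$, $e_P$, $\kappa$ and $\kappa'$ for $R$-branes by counting the same discs as before, weighted by parallel transport in the new local systems.

\begin{Proposition}\label{propFloer}
For arbitrary $R$-branes, and $x\in\CF^*_R(P,Q)$, the following hold.
\begin{itemize}
\item[(i)] $\mu\circ\mu$ vanishes on words of length at least $2$, and $\mu^1\mu^1x=(W_Q-W_P)x$.
\item[(ii)] $[\mu,\sigma]=0$.
\item[(iii)] Each $e_P$ is an even cocycle, the maps $\kappa$ and $\kappa'$ are odd, and
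\[
x=\mu^2(x,e_P)+(\mu^1\kappa+\kappa\mu^1)x=(-1)^{|x|}\mu^2(e_Q,x)+(\mu^1\kappa'+\kappa'\mu^1)x .
\]
\end{itemize}
\end{Proposition}

\begin{proof}
By flatness, the weight of a disc is constant on each component of a one-dimensional moduli space. The signed, weighted count of ends is therefore zero. At a broken end the weight is the composite of the weights of the two pieces, so these ends give the same terms as they do over $\kk$. The endpoints of the path of data give the products with $e$ and the stationary strips, whose weight is the identity. Each exceptional end is weighted by the monodromy around its bubble, and together they give $(W_Q-W_P)x$.
\end{proof}

For complex local systems, part (i) is stated in \cite[Section~1.1]{Sheridan}. Our sign for $W_Q-W_P$ is that of \cite[Section~2]{CHL} and \cite{Smith}.

From now on the only $R$-branes are $\bL$, obtained from $\LL$ by replacing $\calL$, and the objects of $\Fuk$ with scalars extended to $R$. On the latter, $\mu$ and $\sigma$ are the $R$-linear extensions of the cochains on $\Fuk$. The value $\sigma_\bL$ of $\sigma$ on the empty word at $\bL$ represents $\CO^0_\bL(\alpha)$, by definition.

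\subsection{Hochschild cohomology}

The matrix factorisation $\LM(K)$ is $\CF_R^*(\bL,K)$ with the operator $x\mapsto(-1)^{|x|}\mu^1x$. For a non-empty word $w$ in $\Fuk$, one sets $\LM(w)(x)=(-1)^{|x|}\mu(w,x)$; we put $\LM=0$ on empty words. Between these objects the operations of $\mf$ are
\[
\mu^1_\mf(\zeta)(x)=(-1)^{|x|}\bigl(\mu^1\zeta x-\zeta\mu^1x\bigr),\qquad\mu^2_\mf(\zeta_2,\zeta_1)=(-1)^{|\zeta_1|}\zeta_2\zeta_1,
\]
and the functor equations for $\LM$ read $(\mu\circ\mu)(w,x)=0$.

An element $f\in\CC^*(\Fuk,\mf)$ assigns to each word $w$ in $\Fuk$ from $K$ to $K'$, multilinearly, an $R$-linear map $f(w)\colon\LM(K)\to\LM(K')$ of degree $|f|+\rd{w}$. The non-zero operations are
\begin{align*}
\mu^1_\CC(f)(w)&=\mu^1_\mf(f(w))+\sum_{w=uv}\mu^2_\mf(\LM(u),f(v))\\
&\quad+\sum_{w=uv}(-1)^{(|f|-1)\rd{v}}\mu^2_\mf(f(u),\LM(v))+(-1)^{|f|}(f\circ\mu)(w),\\
\mu^2_\CC(g,f)(w)&=\sum_{w=uv}(-1)^{(|g|-1)\rd{v}}\mu^2_\mf(g(u),f(v)),
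\end{align*}
and the pushforward of $s\in\CC^*(\Fuk)$ is $\LM_*s=\LM\circ s$.

These formulae become shorter if $x$ is regarded as one more letter. Call $(w,x)$ a \emph{mixed word} if $x\in\CF^*_R(\bL,K)$ and $w$ is a possibly empty word in $\Fuk$ starting at $K$. Let $\calD$ be the module of $R$-multilinear cochains defined on mixed words, graded by $\rd{\cdot}$. For $\phi,\psi\in\calD$ we have
\[
(\psi\circ\phi)(w,x)=\sum_{w=uv}\psi(u,\phi(v,x)).
\]
This product is associative. Its unit $\id$ sends $(x)$ to $x$ and longer words to zero. Define $\partial\phi=[\mu,\phi]$, evaluated on mixed words.

\begin{Lemma}\label{lemDictionary}
Identify $f\in\CC^*(\Fuk,\mf)$ with the element $\phi(w,x)=(-1)^{|f|\rd{x}}f(w)(x)$ of $\calD$. Then $\rd{\phi}=|f|$, the unit is $\id$, and
\begin{gather*}
\mu^1_\CC(\phi)=-\partial\phi,\qquad\mu^2_\CC(\psi,\phi)=(-1)^{\rd{\phi}(\rd{\psi}+1)}\psi\circ\phi,\\
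(\LM_*s)(w,x)=-\sum_{w=tuv}(-1)^{\rd{s}(\rd{v}+\rd{x})}\mu(t,s(u),v,x).
\end{gather*}
\end{Lemma}

\begin{proof}
Put $p=|f|$. Evaluate the four terms of $\mu^1_\CC(f)(w)$ at $x$ and multiply by $(-1)^{(p+1)\rd{x}}$. They become, in order,
\begin{gather*}
-\mu^1\phi(w,x)+(-1)^p\phi(w,\mu^1x),\qquad-\sum_{u\neq\emptyset}\mu(u,\phi(v,x)),\\
(-1)^p\sum_{v\neq\emptyset}\phi(u,\mu(v,x)),\qquad(-1)^p\sum(-1)^{\rd{v}+\rd{x}}\phi(t,\mu(u),v,x).
\end{gather*}
Their sum is $-\partial\phi(w,x)$. If $g$ corresponds to $\psi$ and $q=|g|$, then $\psi(u,\phi(v,x))$ appears in the product with sign exponent
\[
(q-1)\rd{v}+(p+\rd{v})+p\rd{x}+q(p+\rd{v}+\rd{x})+(p+q)\rd{x}\equiv p(q+1).
\]
For the pushforward the exponent is $\rd{s}\rd{v}+|x|+(\rd{s}+1)\rd{x}\equiv1+\rd{s}(\rd{v}+\rd{x})$.
\end{proof}

We use this identification throughout.

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{secAB}

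\subsection{The homomorphism $\Theta$}

\begin{Definition}
For a non-empty word $y$ in $\CF^*_R(\bL,\bL)$, define elements of $\calD$ of degree $\rd{y}+1$ by
\[
\theta(y)(w,x)=\mu(w,x,y),\qquad\Theta(\bar y)=\eps(y)\theta(y).
\]
Both are taken to be zero on the empty word.
\end{Definition}

Undoing the identification in Lemma~\ref{lemDictionary} gives the signed disc count of \cite[Definition~3.1]{Smith}. In particular, the length-zero part of $\Theta^1(c)$ is $x\mapsto(-1)^{|c|\rd{x}}\mu^2(x,c)$, which is the module action in Theorem~\ref{thmA}.

\begin{Proposition}\label{propHom}
The maps $\Theta$ satisfy the $A_\infty$-homomorphism equations.
\end{Proposition}

\begin{proof}
The word $(w,x,y)$ has length at least $2$, so $\mu\circ\mu$ vanishes on it. The inner $\mu$ either takes all of $y$ together with $x$, or takes none of $y$, or takes $x$ and a proper non-empty part of $y$, or lies within $y$. The first two cases make up $\partial\theta(y)$. Hence
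\[
\partial\theta(y)+\sum_{y=uv}(-1)^{\rd{v}}\theta(v)\circ\theta(u)+\sum_{y=tuv}(-1)^{\rd{v}}\theta(t,\mu(u),v)=0.
\]
Multiply by $-\eps(y)$. By \eqref{eqEps} and Lemma~\ref{lemDictionary}, the result is, term by term,
\[
\mu^1_\CC(\Theta(\bar y))+\sum_{y=uv}\mu^2_\CC(\Theta(\bar v),\Theta(\bar u))-\sum_{y=tuv}(-1)^{\rd{t}}\Theta(\bar v,\mu_\op(\bar u),\bar t\,)=0.
\]
This is the homomorphism equation on $\bar y$.
\end{proof}

\subsection{Unitality}

\begin{Proposition}\label{propUnit}
The cocycle $\Theta^1(e_\bL)$ is cohomologous to $\id$.
\end{Proposition}

\begin{proof}
Its class is idempotent, because $\rH(\Theta)$ is multiplicative. It is therefore enough to show that the class is invertible. View $\kappa$ as an element of $\calD$ supported on one-letter words. By Proposition~\ref{propFloer}(iii), the even cocycle $n=\id-\Theta^1(e_\bL)-\partial\kappa$ vanishes on one-letter words. Its $j$th power under $\circ$ then vanishes on words of length at most $j$. Thus $\sum_{j\geq0}n^j$ is a finite sum on each word, and is a cocycle inverse to $\id-n=\Theta^1(e_\bL)+\partial\kappa$.
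\end{proof}

\subsection{The closed-open maps}

Let $\sigma_\Fuk$ be the restriction of $\sigma$ to words in $\Fuk$, and $\tau\in\calD$ its restriction to mixed words. Since $\sigma_\Fuk$ and $\sigma_\bL$ represent $\CO_\lambda(\alpha)$ and $\CO^0_\bL(\alpha)$, the next identity proves Theorem~\ref{thmB}.

\begin{Proposition}\label{propSquare}
We have $\LM_*\sigma_\Fuk=\Theta^1(\sigma_\bL)+\partial\tau$.
\end{Proposition}

\begin{proof}
Evaluate $[\mu,\sigma]=0$ on a mixed word $(w,x)$. The terms in which $\sigma$ is applied to a subword of $w$ sum to $-(\LM_*\sigma_\Fuk)(w,x)$, by Lemma~\ref{lemDictionary}. The term in which it is applied to the empty word to the right of $x$ is $\mu(w,x,\sigma_\bL)=\Theta^1(\sigma_\bL)(w,x)$. In the remaining terms it is applied to a mixed word, and these sum to $\partial\tau(w,x)$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

In this section the coefficient ring is $\hatR$, and $\LL$ is the only object of $\Fuk$ allowed in mixed words. Thus $\calD$ now stands for $\CC^*(\CF^*(\LL,\LL),\hatB)$. Put $\frn_j=\ker(\hatR\to R/\frn^j)$. Directly from the definition, $\frn_0=\hatR$, $\frn_1\frn_j\subset\frn_{j+1}$ and $\hatR=\varprojlim\hatR/\frn_j$.

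\subsection{The mapping cone}

Modulo $\frn_1$, the local system of $\bL$ has the same monodromy as $\calL$. Fix an isomorphism between the two. At each chord endpoint, lift it to an isomorphism of the fibre with that of $\hatR\otimes\calL$, by lifting a generator. This identifies each of
\[
\CF^*_{\hatR}(\bL,\bL),\qquad\CF^*_{\hatR}(\bL,\LL),\qquad\CF^*_{\hatR}(\LL,\LL)
\]
with $V=\hatR\otimes_\kk\CF^*(\LL,\LL)$, a free module of finite rank. Let $\mu_0$, $e$, $\kappa$ and $\kappa'$ denote the operations, unit and unit homotopies of $\LL$, extended $\hatR$-linearly to $V$. An operation $\mu$ counts the same discs however its boundary arcs are labelled by $\bL$ and $\LL$, and the weights agree modulo $\frn_1$. So for every labelling
\begin{equation}\label{eqCongruence}
\mu-\mu_0\ \text{ takes values in }\ \frn_1V.
\end{equation}

The cone of $\hatTheta^1$ has underlying module
\[
\calC=\CF^*_{\hatR}(\bL,\bL)\oplus\calD=\prod_{r\geq0}\operatorname{Hom}_{\hatR}(V^{\otimes r},V).
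\]
Here the first summand is the factor $r=0$, and mixed words of length $r$ give the factor $r\geq1$. Write $\phi^r$ for the components of $\phi\in\calC$, and grade $\calC$ by $\rd{\cdot}$. Up to the sign convention for cones, the differential is $(c,\phi)\mapsto(\mu^1c,\ \hatTheta^1(c)+\partial\phi)$. It has the uniform expression
\begin{equation}\label{eqD}
D\phi(w)=\sum_{w=uv}\mu(u,\phi(v))-(-1)^{\rd{\phi}}(\phi\circ\mu)(w),
\end{equation}
in which $w$ is now any word in $V$, and the term with $v$ empty is $\mu(w,\phi^0)$. We have $D^2=0$ because $\hatTheta^1$ is a chain map. Let $D_0$ be given by \eqref{eqD} with $\mu_0$ in place of $\mu$.

\subsection{The contraction}

Define an odd $\hatR$-linear operator $h=h_1+h_2$ on $\calC$ by
\begin{align*}
h_1\phi(w)&=(-1)^{\rd{\phi}}\phi(w,e),\\
h_2\phi(a_r,\dots,a_1)&=(-1)^{\rd{\phi}}\phi(a_r,\dots,a_2,\kappa a_1)\quad\text{for }r\geq1,\qquad(h_2\phi)^0=\kappa'\phi^0 .
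\end{align*}

\begin{Lemma}\label{lemTriangular}
We have $D_0h+hD_0=1-N_0$, where $(N_0\phi)^r$ is a finite sum of terms each involving a single $\phi^s$ with $s<r$.
\end{Lemma}

\begin{proof}
Put $p=\rd{\phi}$ and $bw=\sum_{w=tuv}(-1)^{\rd{v}}(t,\mu_0(u),v)$. From the definitions,
\begin{align*}
D_0h_1\phi(w)&=(-1)^p\sum_{w=uv}\mu_0(u,\phi(v,e))+\phi(bw,e),\\
h_1D_0\phi(w)&=-(-1)^p\sum_{w=uv}\mu_0(u,\phi(v,e))-(-1)^p\mu_0(w,e,\phi^0)+\phi(b(w,e)).
\end{align*}
Since $\rd{e}$ is odd, $b(w,e)=-(bw,e)+\sum_{w=uv}(u,\mu_0(v,e))$. Adding, and using $\mu^1_0e=0$, we get
\[
(D_0h_1+h_1D_0)\phi(w)=\sum_{w=uv,\ v\neq\emptyset}\phi(u,\mu_0(v,e))-(-1)^p\mu_0(w,e,\phi^0).
\]

Let $w=(a_r,\dots,a_1)$ with $r\geq1$, and discard all terms involving $\phi^s$ with $s<r$. What survives of the last expression is $\phi(a_r,\dots,a_2,\mu_0^2(a_1,e))$. In $(D_0h_2+h_2D_0)\phi(w)$ only the terms containing $\mu^1_0$ survive. Those in which $\mu_0^1$ acts on the output, or on $a_i$ with $i>1$, cancel in pairs, because $D_0$ and $\kappa$ are odd. This leaves $\phi(a_r,\dots,a_2,(\mu_0^1\kappa+\kappa\mu_0^1)a_1)$. The two surviving terms sum to $\phi(w)$ by Proposition~\ref{propFloer}(iii).

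For $r=0$ we have $|\phi^0|=p+1$, so the total is $(-1)^{|\phi^0|}\mu_0^2(e,\phi^0)+(\mu_0^1\kappa'+\kappa'\mu_0^1)\phi^0$. This equals $\phi^0$, again by Proposition~\ref{propFloer}(iii).
\end{proof}

\begin{Proposition}\label{propContract}
Let $N=1-(Dh+hD)$. The series $H=h\sum_{q\geq0}N^q$ converges, and $DH+HD=1$.
\end{Proposition}

\begin{proof}
Write $N=N_0+N_1$, where $N_1=-(D-D_0)h-h(D-D_0)$. By \eqref{eqCongruence}, each term of $(N_1\phi)^r$ involves one $\phi^s$ with $s\leq r+1$ and one operation with values in $\frn_1V$. So $N_0$ raises length, while $N_1$ lowers length by at most one but gains a factor in $\frn_1$. We therefore give such a factor twice the weight of a letter, and set
\[
F^q=\{\phi\in\calC:\ \phi^r\text{ takes values in }\frn_jV\text{ whenever }r+2j\leq q\}.
\]
Then $F^0=\calC$, and we claim that $NF^q\subset F^{q+1}$. Let $\phi\in F^q$ and $r+2j\leq q+1$, with $j\geq1$. If $s<r$ then $s+2j\leq q$, so $(N_0\phi)^r$ takes values in $\frn_jV$. If $s\leq r+1$ then $s+2(j-1)\leq q$, so $(N_1\phi)^r$ takes values in $\frn_1\frn_{j-1}V\subset\frn_jV$. This proves the claim.

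Hence, for every $\phi$, the component $(N^q\phi)^r$ takes values in $\frn_jV$ once $q\geq r+2j$. As $V=\varprojlim V/\frn_jV$, the series $\sum N^q$ converges in each component to an $\hatR$-linear inverse of $1-N=Dh+hD$. This operator commutes with $D$, and so does its inverse. Therefore
\[
DH+HD=(Dh+hD)(1-N)^{-1}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A chain map with contractible cone is a homotopy equivalence, so Proposition~\ref{propContract} gives the assertions about $\hatTheta$. Suppose that $\CO_{\LL}(\alpha)=0$. Then the restriction of $\sigma_\Fuk$ to $\LL$ is exact, and so is its pushforward. By Proposition~\ref{propSquare} over $\hatR$, restricted to $\LL$, the cocycle $\hatTheta^1(\sigma_\bL)$ is exact. Hence $\sigma_\bL$ is exact, that is, $\hatCO(\alpha)=0$.
\end{proof}

\begin{Remark}
The proof gives a formula for the inverse of $\rH(\hatTheta)$. If $\phi\in\calD\subset\calC$ is a cocycle, then $DH\phi=\phi$. So $c=(H\phi)^0$ is a Floer cocycle, and $\hatTheta^1(c)$ is cohomologous to $\phi$. Completeness of the coefficients is used only to sum the series defining $H$.
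\end{Remark}

\begin{thebibliography}{99}

\bibitem{Abouzaid} M.~Abouzaid, A geometric criterion for generating the Fukaya category, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{112} (2010), 191--240.

\bibitem{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, Localized mirror functor constructed from a Lagrangian torus, \emph{J. Geom. Phys.} \textbf{136} (2019), 284--320, arXiv:1406.4597.

\bibitem{Keller} B.~Keller, Derived invariance of higher structures on the Hochschild complex, preprint, 2003.

\bibitem{Lee} S.~Lee, Ring isomorphisms of closed state spaces via homological mirror symmetry, arXiv:2004.10995.

\bibitem{LyM} V.~Lyubashenko and O.~Manzyuk, $A_\infty$-bimodules and Serre $A_\infty$-functors, arXiv:math/0701165.

\bibitem{Positselski} L.~Positselski, Weakly curved $A_\infty$-algebras over a topological local ring, \emph{M\'em. Soc. Math. Fr.} \textbf{159} (2018), arXiv:1202.2697.

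\bibitem{RS} A.~F.~Ritter and I.~Smith, The monotone wrapped Fukaya category and the open-closed string map, \emph{Selecta Math.} \textbf{23} (2017), 533--642, arXiv:1201.5880.

\bibitem{SeidelBook} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

\bibitem{SeidelFlux} P.~Seidel, Abstract analogues of flux as symplectic invariants, \emph{M\'em. Soc. Math. Fr.} \textbf{137} (2014), arXiv:1108.0394.

\bibitem{Sheridan} N.~Sheridan, On the Fukaya category of a Fano hypersurface in projective space, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{124} (2016), 165--317, arXiv:1306.4143.

\bibitem{Smith} J.~Smith, Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients, \emph{SIGMA} \textbf{22} (2026), 013, arXiv:2308.03438.

\end{thebibliography}

\end{document}
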